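\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy--Ramanujan formulas in several variables]{Hardy--Ramanujan formulas for meromorphic modular forms in several variables}
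\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas of Hardy, Ramanujan, Rademacher, Zuckerman, and Petersson recover the Fourier coefficients of a modular form of negative weight from its principal parts. We prove such a formula for the orthogonal groups $\mathrm{O}(2,n)$, for every $n\geq 2$. It applies to all meromorphic modular forms of integral weight at most $-2$ with poles on Heegner divisors. The order of the poles, their intersections, and the growth at the cusps are unrestricted. Every coefficient in every Weyl chamber is given by an absolutely convergent series, into which the form enters only through finitely many Laurent coefficients at CM points and cusps. This covers Hilbert and Siegel modular forms of degree two with such poles, and the reciprocals of all holomorphic Borcherds products of integral weight at least $2$.
\end{abstract}
\maketitle

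\section{Introduction and statement of results}

In one variable, the Fourier coefficients of a modular form of negative weight can be written down from a finite amount of information about its poles. The purpose of this paper is to prove that the same is true for orthogonal modular forms in any number of variables.

Let $f$ have negative even weight for $\mathrm{SL}_2(\Z)$, have only simple poles, and be bounded at $i\infty$. With $e(x):=e^{2\pi i x}$, the method of Hardy and Ramanujan \cite{HR} gives its $m$th coefficient, for $m\geq1$, as
\begin{equation}\label{eq:HR}
c(m)=-2\pi i\sum_{p\in \Z\backslash\mathbb{H}}\Res_p(f)\,e(-mp).
\end{equation}
Ramanujan recorded many identities of this kind, which were proven by Bialek \cite{Bi} and by Berndt, Bialek, and Yee \cite{BBY}. Using Poincar\'e series of Petersson \cite{Pe}, Bringmann and Kane obtained explicit formulas for poles of order at most three \cite{BK1}, and then for poles of any order \cite{BK2}. Poles at the cusps contribute the Bessel series of Rademacher and Zuckerman \cite{RZ}.

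Meromorphic forms in several variables occur as generating functions, the best known being the reciprocal of the Igusa cusp form $\Phi_{10}$, which counts black hole states \cite{DVV}. Here there are new obstacles. The poles are divisors, and the residue along a divisor is again a meromorphic modular form. The divisors meet each other and run into the cusps, so that the Fourier expansion depends on a Weyl chamber. Finally, the expansion at a cusp usually has infinitely many exponents outside the positive cone, so there is no finite principal part in Rademacher's sense.

To our knowledge, exact formulas in negative weight have only been found for particular Siegel modular forms. Ferrari and Reys \cite{FR} treated $1/\Phi_{10}$ through the mock Jacobi forms in its Fourier--Jacobi expansion, each of which has its own polar coefficients. Cardoso, Nampuri, and Rossell\'o \cite{CNR} derived this expansion as a regularized sum over the poles. In positive weight, meromorphic Poincar\'e series with poles on Heegner divisors have been studied by Depouilly \cite{De} and Kiefer \cite{Ki}.

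To state our result, let $K$ be a rational quadratic space of signature $(1,n-1)$, where $n\geq 2$. Let $C$ be a component of $\{Y\in K_\R:(Y,Y)>0\}$, put $|Y|:=\sqrt{(Y,Y)}$, and write $Z=X+iY$ for points of the tube domain $\cH:=K_\R+iC$. The polynomials
$$
h(Z)=\tfrac12a_h(Z,Z)+(b_h,Z)+c_h\qquad(a_h,c_h\in\Q,\ b_h\in K)
$$
form a quadratic space $V$ of signature $(2,n)$, with $(h,h):=(b_h,b_h)-2a_hc_h$. We call a non-constant $h$ \emph{quadratic} if $a_h\neq0$ and \emph{linear} otherwise, and we denote the constant polynomial by $\one$. The identity component $G$ of $\mathrm{O}(V_\R)$ acts on $\cH$ so that
$$
(gh)(gZ)=\frac{h(Z)}{j(g,Z)},\qquad j(g,Z):=\big(g^{-1}\one\big)(Z).
$$
Let $\Gamma\subset G\cap \mathrm{O}(V)$ be an arithmetic group and $\Lambda\subset K$ its lattice of translations. Fix a $\Gamma$-stable lattice $L\subset V$ on which $(\cdot,\cdot)$ and $a_h$ are integral. For suitable $K$, the cases $n=2$ and $n=3$ give Hilbert and Siegel modular groups of degree two.

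Throughout, $F$ is a quotient of two holomorphic modular forms for $\Gamma$ and has weight $-k\in\Z$. Thus $(F|g)(Z):=j(g,Z)^kF(gZ)$ equals $F(Z)$ for $g\in\Gamma$. We assume that \emph{the poles of $F$ lie on Heegner divisors}. This means that they lie on the divisors $\lambda(Z)=0$, where $\lambda$ runs through a finite union $\cP$ of $\Gamma$-orbits of primitive vectors of $L$ with $(\lambda,\lambda)<0$. Let $\cS$ be the set of non-constant primitive isotropic vectors of $L$; these are the cusps other than $\infty$. Elements of $\cP$ and $\cS$ are taken up to sign. The hyperplanes $b_\lambda^\perp$ of the linear $\lambda\in\cP$ cut $C$ into open \emph{Weyl chambers}. For $Y$ in a chamber $\cC$ and $|Y|$ large, we have
$$
F(Z)=\sum_{T\in\Lambda^\vee}c_\cC(T)\,e\big((T,Z)\big).
$$

The points $p$ in \eqref{eq:HR} are replaced by the following objects. A \emph{corner} $\fc=(M;v)$ of \emph{type} $r\in\{0,1,2\}$ consists of a negative definite subspace $M\subset V$ of dimension $n-r$ which is spanned by elements of $\cP$, and an $r$-tuple $v$ of elements of $\cS$ which are orthogonal to $M$ and to each other. If $r=2$, then we require $v_1$ to be quadratic and $v_2$ to be linear. So a corner is a CM point cut out by polar divisors, or a cusp of a modular curve or of a product of two modular curves cut out by polar divisors.

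Order the finite set $\cP\cap M$. A basis $B=(\lambda_1<\dots<\lambda_{n-r})$ of $M$ taken from this set is \emph{admissible} if the expansion in $B$ of every other $\lambda\in\cP\cap M$ involves some $\lambda_i>\lambda$. At a normal crossing there is just one such basis. Choose $g\in G\cap\mathrm{O}(V)$, with $g\one\in\Q v_1$ if $r>0$, and set $z_i:=g^{-1}\lambda_i$. For $r=0$ these are local coordinates. For $r>0$ they are affine functions. We complete them to coordinates by real affine functions $\tau_1,\dots,\tau_r$, with gradients orthogonal to those of the $z_i$, such that $\cH\cap\{z=0\}$ is given by $\im(\tau_j)>0$. If $r=2$, then we take $\tau_1\in g^{-1}(\Q v_1+\Q v_2)$. There is then an iterated Laurent expansion (see Section \ref{sec:local})
\begin{equation}\label{eq:local}
F|g=\sum_{\ell,m}A_{\fc,B}(\ell,m)\,z^\ell e(m\cdot\tau).
\end{equation}
We write $\ell,m<0$ if all entries of $\ell$ and $m$ are negative. These terms play the role of the principal part.

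It remains to describe the special function in our formula. Orient $K_\R$. Let $dZ$ be the constant holomorphic volume form with $\int_{\Lambda\backslash K_\R}dZ=1$, and let $dy$ be the volume form of the quadratic space $K_\C$. For $\xi\in\cC$, define entire functions and an $(n-1)$-form on $K_\C$ by
\begin{equation}\label{eq:eta}
\cI_s(y):=\left(\frac{|\xi|}{|y|}\right)^{s}I_s\big(2\pi|\xi||y|\big),\qquad
\eta:=\pi e^{-2\pi(\xi,y)}\Big(\cI_{\frac n2}(y)\,\iota_y+\cI_{\frac n2-1}(y)\,\iota_\xi\Big)dy.
\end{equation}
Here $|y|^2:=(y,y)$, $I_s$ is the modified Bessel function, and $\iota$ denotes contraction. To a quadratic $h$ we attach the point $y_h(Z):=-i(Z+b_h/a_h)$. To a linear $h\in\cP\cup\cS$ we attach the point at infinity in the direction $b_h$, choosing the sign of $h$ so that $(\xi,b_h)>0$. For $H=(h_1,\dots,h_n)$, let $\Pi_H(Z)$ be the oriented $(n-1)$-simplex with these vertices, and put
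$$
\cW_H(Z):=\int_{\Pi_H(Z)}\eta,\qquad
\Psi_{\fc,B}(Z):=j(g,Z)^{-k-n}\,e\big(-(T,gZ)\big)\,\cW_{(B,v)}(gZ).
$$

\begin{theorem}\label{thm:main}
Suppose that $F$ has weight $-k\leq-2$ and that its poles lie on Heegner divisors. Let $\cC$ be a Weyl chamber and $T\in\Lambda^\vee$, and choose any $\xi\in\cC$ with $\xi-T\in C$. Then
\begin{equation}\label{eq:main}
c_\cC(T)=-\sum_{\fc}\sum_{B}\sum_{\ell,m<0}A_{\fc,B}(\ell,m)\int_{(\R+i)^r}\oint z^\ell e(m\cdot\tau)\,\Psi_{\fc,B}(Z)\,dZ,
\end{equation}
where $\fc$ runs over the corners modulo $\Lambda$ and $B$ over the admissible bases. The sum over $\fc$ converges absolutely, and the inner sums are finite. The coordinates may be chosen so that all coefficients $A_{\fc,B}(\ell,m)$ in \eqref{eq:main} come from one finite list, independent of $T$ and $\cC$.
\end{theorem}

Here $\oint$ is taken over small circles around $z_i=0$, and the cycle is oriented by $d\arg z_1\wedge\dots\wedge d\arg z_{n-r}\wedge d\re\tau_1\wedge\dots\wedge d\re\tau_r$.

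\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item If one puts $n=1$ in \eqref{eq:eta}, then $\eta=1$. The corners of type $0$ then give \eqref{eq:HR} and its versions for poles of higher order, and those of type $1$ give the Rademacher--Zuckerman series.
\item A vector $\xi$ as in the theorem always exists. For $n\geq2$ the individual terms depend on it. It supplies a factor $e^{-2\pi(\xi-T,Y)}$ which controls the sum over the stabilizer of $\infty$ modulo $\Lambda$, a group which is usually infinite. If $T\in\cC$, then $\xi$ may be taken arbitrarily close to $T$.
\item We make no claim for weight $-1$, where our convergence estimate just fails, or for poles on divisors which are not Heegner divisors.
\end{enumerate}
\end{remarks}

If there are no corners at the cusps, then the formula has Ramanujan's shape. This happens, for example, for Hilbert modular forms over a real quadratic field whose poles lie on compact Hirzebruch--Zagier curves.

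\begin{corollary}\label{cor:Ram}
In Theorem \ref{thm:main}, assume that all corners have type $0$, that the poles are simple, and that the divisors in $\cP$ cross normally. Then
$$
c_\cC(T)=-(2\pi i)^n\sum_{p\in\Lambda\backslash\cH}\Res_p(F)\,\cW_{B_p}(p)\,e\big(-(T,p)\big).
$$
Here $p$ runs over the points where $n$ divisors $B_p=(\lambda_1,\dots,\lambda_n)$ meet, and $\Res_p(F)$ is the value at $p$ of $\lambda_1\cdots\lambda_nF\,dZ/(d\lambda_1\wedge\dots\wedge d\lambda_n)$.
\end{corollary}

Theorem \ref{thm:main} applies to the reciprocal of every holomorphic Borcherds product \cite{Bo} of integral weight at least $2$ on $\cH$, after passing to the kernel of its character. This includes the denominator function of the fake monster Lie algebra, where $n=26$ and $k=12$. We give two examples in which the finite list consists of a single number. Let $\Theta$ be Gundlach's cusp form of weight $5$ for $\Q(\sqrt5)$. We normalize $\Theta$ and $\Phi_{10}$ as in \eqref{eq:Theta} and \eqref{eq:Phi}, and write $\Psi_\gamma$ for $\Psi_{\fc,B}$ with $g=\gamma$.

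\begin{corollary}\label{cor:ex}
Let $\cC$, $T$, and $\xi$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] The Fourier coefficients of $1/\Theta$ are
$$
c_\cC(T)=-\frac{2\pi i}{\sqrt5}\sum_\gamma\int_{\R+i}e(-\tau)\,\Psi_\gamma(\tau,\tau)\,d\tau .
$$
Here $\gamma\in\Lambda\backslash\mathrm{PSL}_2(\mathcal O_{\Q(\sqrt5)})/\Gamma_0$ has non-zero lower left entry, and $\Gamma_0$ consists of the translations by $\Z$.
\item[\rm(2)] With $Z=\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$, the Fourier coefficients of $1/\Phi_{10}$ are
$$
c_\cC(T)=-\frac1{2\pi i}\sum_\gamma\int_{(\R+i)^2}e(-\tau_1-\tau_2)\,\frac{\partial\Psi_\gamma}{\partial z}\bigg|_{z=0}d\tau_1\,d\tau_2 .
$$
Here $\gamma\in\Lambda\backslash\mathrm{PSp}_4(\Z)/\Gamma_0$ has non-singular lower left block, and $\Gamma_0$ is generated by $z\mapsto-z$ and the integral translations of $\tau_1$ and $\tau_2$.
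\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:main} applies Stokes' theorem to the complement of a neighborhood of all poles and cusps. A \v{C}ech--de Rham descent, as in the Cauchy--Weil integral formula \cite{We}, moves the integral to the places where $n$ boundary faces meet. The new ingredient is the closed form $\eta$, which replaces the Cauchy kernel and is small enough on all of these faces at once. Admissible bases and iterated residues are the usual tools for hyperplane arrangements (see \cite{Sz}).

Section \ref{sec:kernel} establishes the properties of $\eta$. Section \ref{sec:global} contains the descent and the convergence estimates. In Section \ref{sec:corners} we evaluate the contribution of each corner and prove Theorem \ref{thm:main}. The corollaries are deduced in Section \ref{sec:examples}.

\section{A Bessel kernel in several variables}\label{sec:kernel}

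From now on $F$, $\cC$, $T$, and $\xi$ are fixed, and implied constants may depend on them.

\subsection{The tube domain}
We have $(h,\one)=-a_h$. The gradients $\nabla h=a_hZ+b_h$ satisfy
\begin{equation}\label{eq:grad}
(\nabla h,\nabla h')=(h,h')+a_hh'(Z)+a_{h'}h(Z).
\end{equation}
Recall that $|\im(gZ)|=|Y|/|j(g,Z)|$ and $d(gZ)=j(g,Z)^{-n}dZ$. Hence
$$
\delta_h(Z):=\frac{|h(Z)|}{|Y|}
$$
satisfies $\delta_{gh}(gZ)=\delta_h(Z)$. It is the length of the projection of $h$ to the positive plane in $V_\R$ attached to $Z$. Thus $(h,h)-\delta_h(Z)^2$ is negative semidefinite in $h$, and $\|h\|_Z^2:=2\delta_h(Z)^2-(h,h)$ is positive definite. In particular, a non-zero isotropic vector has no zeros in $\cH$.

Put $\hat Y:=Y/|Y|$, $\hat\xi:=\xi/|\xi|$, and $u:=(\hat\xi,\hat Y)\geq1$. On $K_\C$ we use the norm $\|x\|_Y^2:=2|(x,\hat Y)|^2-(x,\bar x)$. Differential forms are measured in the complete invariant metric $\|\cdot\|_Y/|Y|$ of $\cH$, whose measure is $d\mu$. We have
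\begin{equation}\label{eq:norms}
|a_h|\ll\frac{\|h\|_Z}{|Y|},\qquad\|\nabla h(Z)\|_Y\ll\|h\|_Z,\qquad\|\xi\|_Y\ll u.
\end{equation}
For the first two bounds, note that they are invariant under the affine maps in $G$, which act transitively on $\cH$.

For linear $h\in\cP\cup\cS$, the vectors $b_h$ lie in a lattice, $(b_h,b_h)$ is bounded, and $(\xi,b_h)\neq0$. Only finitely many of them have $(\xi,b_h)$ below a given bound. So there is a constant $c_0>0$ with
\begin{equation}\label{eq:c0}
(\hat\xi,b_h)\geq c_0,\qquad\|b_h\|_\xi\ll(\xi,b_h).
\end{equation}

\subsection{The form $\eta$}

\begin{lemma}\label{lem:flux}
The form $\eta$ is closed. Its integral over the hyperboloid $\{Y\in C:|Y|=\rho\}$, oriented as the boundary of $|Y|\leq\rho$, equals $1$.
\end{lemma}

\begin{proof}
Let $\nu:=\frac n2-1$, $\varphi:=e^{-2\pi(\xi,y)}$, and $w:=\frac12\cI_\nu$. The power series of $I_\nu$ shows that $\nabla w=\pi\cI_{\nu+1}y$, so $\eta$ is the contraction of $dy$ with $\varphi\nabla w-w\nabla\varphi$. Both $\varphi$ and $w$ are eigenfunctions of the Laplacian of $K$ with eigenvalue $4\pi^2|\xi|^2$. Hence this vector field has divergence zero.

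The integral of $\varphi(\rho\hat Y)$ over the unit hyperboloid is
$$
\frac{2\pi^{\frac{n-1}2}}{\Gamma\left(\frac{n-1}2\right)}\int_0^\infty e^{-x\cosh t}\sinh^{n-2}(t)\,dt=2(|\xi|\rho)^{-\nu}K_\nu(x),\qquad x:=2\pi|\xi|\rho .
$$
Since $w$ is radial, the integral of $\eta$ is therefore $x\big(K_\nu(x)I_\nu'(x)-I_\nu(x)K_\nu'(x)\big)=1$.
\end{proof}

Poisson's integral for $I_s$ gives, for $s\geq0$,
\begin{equation}\label{eq:Poisson}
\cI_s(y)\ll\exp\left(2\pi|\xi|\left|\re\sqrt{(y,y)}\right|\right).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $y=y'+\sum s_hb_h$ with $s_h\geq0$, where the $h\in\cP\cup\cS$ are linear and span a negative semidefinite space. If $\re(y')=Y$ and the numbers $(y',y')$ and $(y',b_h)$ are bounded, then for $s\geq 0$
$$
e^{-2\pi(\xi,y)}\cI_s(y)\ll e^{-2\pi(\xi,Y)-\pi\sum s_h(\xi,b_h)}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $(y,y)$ differs from a non-positive real number by $O(1+\sum s_h)$. Thus $\re\sqrt{(y,y)}\ll(1+\sum s_h)^{1/2}$, and we apply \eqref{eq:c0} and \eqref{eq:Poisson}.
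\end{proof}

\subsection{Simplices with vertices at infinity}
Let $\cM\subset\R_{\geq0}\times K_\C$ be the manifold with boundary which consists of all $(a,p)$ with $a>0$, together with the points $(0,p)$ satisfying
$$
\re(\xi,p)>|\xi|\left|\re\sqrt{(p,p)}\right|.
$$
Pull $\eta$ back by $(a,p)\mapsto p/a$. By \eqref{eq:Poisson}, near a boundary point the result and all of its derivatives are $O(e^{-c/a})$ for some $c>0$. It therefore extends by zero to a smooth closed form on $\cM$.

Let $P=(p_0,\dots,p_q)$ be smooth maps from an open subset $U\subset\cH$ to $\cM$ whose values have their convex hull in $\cM$. We pull our form back to $\Delta^q\times U$ by $(t,Z)\mapsto\sum t_ip_i(Z)$ and integrate over the standard simplex $\Delta^q$, writing its differentials first. This gives a form $\eta_P$ of degree $n-1-q$ on $U$, alternating in the $p_i$. By Stokes' theorem,
\begin{equation}\label{eq:simplex}
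d\eta_P=(-1)^{q+1}\sum_{i=0}^q(-1)^i\eta_{P\setminus p_i}\qquad(1\leq q\leq n),
\end{equation}
where the left-hand side is zero for $q=n$. For $q=0$ the form is closed. We have $\eta_P=0$ at points where all vertices are on the boundary. We also have $\eta_P=0$ where the vertices are linearly dependent in $\C\oplus K_\C$, because the holomorphic form $\eta$ is then contracted with vectors which are dependent over $\C$.

Put $p_h:=(1,y_h(Z))$ for quadratic $h$ and $p_h:=(0,b_h)$ for linear $h$. If a tuple $H$ in $\cP\cup\cS$ spans a negative semidefinite space, then the convex hull of the $p_h$ lies in $\cM$, and we obtain a \emph{holomorphic} form $\eta_H$ of degree $n-|H|$. For $|H|=n$ this is $\cW_H$, which is thus zero if all members of $H$ are linear. Each $p_h$ is a multiple of $(a_h,-i\nabla h)$, so a linear dependence in $H$ gives one among the vertices.

\begin{lemma}\label{lem:W}
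Fix such an $n$-tuple $H$. On any subset of $\cH$ on which all $h\in H$ are bounded, we have $\cW_H(Z)\ll e^{-2\pi(\xi,Y)}$.
\end{lemma}

\begin{proof}
Parametrize $\Pi_H(Z)$ affinely, using the differences of its finite vertices and the directions $b_h$. These $n-1$ edge vectors do not depend on $Z$. Their determinant with $\xi$ is constant. Their determinant with $y\in\Pi_H(Z)$ is a constant multiple of $\det(\nabla h_1,\dots,\nabla h_n)$, whose square is bounded by \eqref{eq:grad}. The same identity shows that Lemma \ref{lem:exp} applies.
\end{proof}

\section{Truncation and a global residue formula}\label{sec:global}

\subsection{Cutting off the poles and the cusps}
By \eqref{eq:norms}, we may fix $R$ such that $|Y|<R$ whenever $\delta_h(Z)\leq1$ for some quadratic $h\in\cP\cup\cS$.

\begin{lemma}\label{lem:sep}
There exist $0<\varepsilon'<\varepsilon<\min(\frac1{10},\frac{c_0}4)$ with the following properties for all $Z\in\cH$.
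\begin{enumerate}[leftmargin=*]
\item[\rm(1)] The $h\in\cP\cup\cS$ with $\delta_h(Z)\leq10\varepsilon$ span a negative semidefinite space.
\item[\rm(2)] If $|Y|\leq3R$ and $\delta_v(Z)\geq\varepsilon$ for all $v\in\cS$, then the $\lambda\in\cP$ with $\delta_\lambda(Z)\leq2\varepsilon'$ span a negative definite space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis among these vectors. Their norms $\|h\|_Z$ are bounded, so their Gram matrix lies in a fixed finite set of integral matrices. It is within $O(\varepsilon^2)$ of a negative semidefinite matrix. For small $\varepsilon$ it is therefore negative semidefinite.

(2) Choose a basis again. If its Gram matrix were singular, then an integral combination with bounded coefficients would be a non-zero isotropic vector $v\in L$ with $\delta_v(Z)\ll\varepsilon'$. The hypotheses bound $\delta_v(Z)$ from below for all such $v$, including the constant ones. This is a contradiction for small $\varepsilon'$.
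\end{proof}

Put $\varepsilon_h:=\varepsilon$ for $h\in\cS$ and $\varepsilon_h:=\varepsilon'$ for $h\in\cP$. We call $h$ \emph{active} at $Z$ if $\delta_h(Z)\leq2\varepsilon_h$. Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set $\chi_h:=\chi(\delta_h/\varepsilon_h)$. For a tuple $H=(h_1,\dots,h_q)$ of distinct elements of $\cP\cup\cS$, possibly empty, define
$$
\chi_H:=\Big(\prod_{h\notin H}\chi_h\Big)\,d\chi_{h_1}\wedge\dots\wedge d\chi_{h_q}.
$$
The product is locally finite, and $d\chi_H=\sum_{h\notin H}\chi_{(h,H)}$. On the support of $\chi_H$ all members of $H$ are active. The part of this support with $|Y|\leq3R$ lies in
$$
\Omega:=\{Z\in\cH:|Y|\leq3R\text{ and }\delta_h(Z)\geq\varepsilon_h\text{ for all }h\in\cP\cup\cS\}.
$$
A vector of $L$ with $\|h\|_Z<1$ is isotropic. Hence Mahler's criterion (see \cite{BHC}) shows that $\Omega\subset\Gamma\mathcal K$ for a compact set $\mathcal K$, which we may take to be free of poles. For the $\Lambda$-invariant form $\omega:=F(Z)e(-(T,Z))\,dZ$, modularity now gives
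\begin{equation}\label{eq:omega}
\|\omega\|\,e^{-2\pi(\xi,Y)}\big(1+u|Y|\big)\ll|Y|^{k+n}e^{-cu|Y|}\qquad(Z\in\Omega)
\end{equation}
with some $c>0$. Here we used $\xi-T\in C$.

We need one further vertex. By \eqref{eq:c0}, there is a closed ball $D$ around $\hat\xi$ in the unit hyperboloid on which $(\hat Y,b_h)>c_0/2$ for all linear $h\in\cP\cup\cS$. It lies in $\cC$. An active linear $h$ satisfies $|(\hat Y,b_h)|\leq\delta_h(Z)\leq2\varepsilon$, so there is none if $\hat Y\in D$. Let $\theta_1$ be a smooth function on the unit hyperboloid with values in $[0,1]$ which is positive exactly on the interior of $D$ and equals $1$ near $\hat\xi$. Set
$$
\theta(Y):=1-\chi\big(|Y|/R\big)\big(1-\theta_1(\hat Y)\big),\qquad p_0(Z):=(\theta(Y),Y).
$$
Let $p=s_0\hat Y+\sum s_hb_h$, with non-negative coefficients and active linear $h$. Lemma \ref{lem:sep} (1) gives $(p,p)\leq(s_0+2\varepsilon\sum s_h)^2$, and thus
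\begin{equation}\label{eq:cone}
(\hat\xi,p)-\left|\re\sqrt{(p,p)}\right|\geq s_0(u-1)+\frac{c_0}2\sum s_h .
\end{equation}
Since $u>1$ wherever $\theta=0$, the form $\eta_{(0,H)}$ with vertices $p_0$ and $p_h$ $(h\in H)$ is defined near the support of $\chi_H$.

\subsection{Convergence}

\begin{lemma}\label{lem:size}
Let $|H|=q\leq n-1$. On the support of $\chi_H$, for $|Y|\leq3R$, we have uniformly in $H$
$$
\big\|\eta_{(0,H)}\big\|\ll u\,|Y|^{n-1-q}\,e^{-2\pi(\xi,Y)}\prod_{h\in H}\frac1{1+|a_h|}.
$$
For $q=n$, the same bound holds for $\cW_H$.
\end{lemma}

\begin{proof}
First let $|Y|\leq R$, so that $\theta=1$. The simplex consists of the points
$$
y=Y+\sum_{h\text{ quadratic}}t_h(y_h-Y)+\sum_{h\text{ linear}}s_hb_h\qquad\Big(t_h,s_h\geq0,\ \sum t_h\leq1\Big).
$$
By \eqref{eq:norms}, the edge vector belonging to $h$ has $\|\cdot\|_Y$-norm $O(1/(1+|a_h|))$. The derivative of $y$ along a unit tangent vector of $\cH$ has norm $O(|Y|)$, and $n-1-q$ such derivatives occur. Also $\|y\|_Y+\|\xi\|_Y\ll u+\sum s_h$. The bound now follows from Hadamard's inequality and Lemma \ref{lem:exp}.

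If $R\leq|Y|\leq3R$, then all $h\in H$ are linear. The form vanishes where $\theta=0$, and elsewhere $y=Y/\theta+\sum s_hb_h$. The preceding norm bounds hold up to powers of $1/\theta$. By \eqref{eq:Poisson} and \eqref{eq:cone}, the exponential factor is
$$
\ll\exp\left(-2\pi|\xi|\left(\frac{(u-1)|Y|}\theta+\frac{c_0}2\sum s_h\right)\right).
$$
Either $\theta=1$ or $u-1\gg1$. So this factor absorbs the powers of $1/\theta$ and still leaves $e^{-2\pi(\xi,Y)}$.

Finally, for $q=n$, \eqref{eq:simplex} writes $\cW_H$ as an alternating sum of the $\eta_{(0,H\setminus h)}$, and $1+|a_h|\ll1/|Y|$ for active $h$.
\end{proof}

\begin{lemma}\label{lem:count}
For $0\leq q\leq n$, let $\Sigma_q(Z)$ be the sum of $\prod_{h\in H}(1+|a_h|)^{-1}$ over all linearly independent sets $H$ of $q$ vectors active at $Z$. If $q=n$, omit the sets all of whose members are linear. Then
$$
\int_{\Lambda\backslash\Omega}|Y|^{k+2n-2-q}\,e^{-cu|Y|}\,\Sigma_q(Z)\,d\mu<\infty .
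$$
\end{lemma}

\begin{proof}
It suffices to bound the sum of the integrand over the points $Z=\gamma Z_0\in\Omega$, where $\gamma\in\Lambda\backslash\Gamma$, uniformly for $Z_0\in\mathcal K$. There are only finitely many possibilities for $H_0:=\gamma^{-1}H$, and we fix one. The isotropic vector $x:=\gamma^{-1}\one$ lies in a fixed lattice. We have $|Y|\asymp1/\|x\|$ for a fixed norm on $V_\R$, and the $a_h$ are the integers $-(h_0,x)$ with $h_0\in H_0$. Consider the terms with $\|x\|\asymp t$, where $t\geq2$.

For a given $x$, the elements $\gamma$ form one coset of the stabilizer of $\one$. Modulo $\Lambda$, this stabilizer acts on $Y$ as a discrete group of isometries of the unit hyperboloid, which is hyperbolic space of dimension $n-1$. The orbit of $\hat\xi$ is uniformly discrete, and $u$ is the hyperbolic cosine of the distance from $\hat\xi$ to $\hat Y$. Comparing volumes, $O(U^{n-2})$ elements have $U\leq u<2U$, uniformly in $x$ and $Z_0$. So the sum of $e^{-cu|Y|}$ over the coset is $O(t^{n-2}\log t)$.

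Now prescribe the $q$ integers $(h_0,x)\ll t$. Then $x$ lies in an affine space $x_0+H_0^\perp$ of dimension $n+2-q$. If $(x,x)$ vanished identically on this space, then $H_0^\perp$ would be totally isotropic and orthogonal to the isotropic vector $x_0$. This forces $q=n$ and $x_0\in H_0^\perp$, which is the omitted case. Hence $x$ satisfies a non-trivial equation of degree at most two, and there are $O(t^{n+1-q})$ choices for it.

The sum over the prescribed integers costs $O(\log^qt)$. Altogether the terms with $\|x\|\asymp t$ contribute
$$
\ll t^{-(k+2n-2-q)}\,t^{n-2}\,t^{n+1-q}\log^{q+1}t=t^{1-k}\log^{q+1}t .
$$
Since $k\geq2$, this is summable over the powers of two.
\end{proof}

\subsection{The descent}
Sums over $H$ below run over sets, since the summands do not depend on the ordering. Put $\sigma_n:=(-1)^{n(n+1)/2}$.

\begin{proposition}\label{prop:global}
We have
$$
c_\cC(T)=-\sigma_n\int_{\Lambda\backslash\cH}\ \sum_{|H|=n}\cW_H\,\omega\wedge\chi_H ,
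$$
and the sum of the norms of the summands is integrable.
\end{proposition}

\begin{proof}
Define
$$
\Xi_q:=\sum_{|H|=q}\chi_H\wedge\eta_{(0,H)},\qquad
\Upsilon_q:=\sum_{|H|=q}d\chi_H\wedge\eta_{(0,H)},\qquad
E_q:=\sum_{|H|=q}\chi_H\wedge\eta_H .
$$
The formula for $d\chi_H$ gives $\Upsilon_{q-1}=\sum_{|H|=q}\chi_H\wedge\sum_{i=1}^q(-1)^{i-1}\eta_{(0,H\setminus h_i)}$. Hence, by \eqref{eq:simplex},
$$
d\Xi_0=\Upsilon_0,\qquad d\Xi_q=\Upsilon_q+\Upsilon_{q-1}-E_q\quad(0<q<n),\qquad\Upsilon_{n-1}=E_n .
$$
For $0<q<n$ the forms $\eta_H$ are holomorphic of positive degree, so $\omega\wedge E_q=0$. With $\Xi:=\sum_{q<n}(-1)^q\Xi_q$, we obtain
\begin{equation}\label{eq:descent}
d(\omega\wedge\Xi)=-\omega\wedge E_n .
\end{equation}

These forms are smooth, because $\Xi$ vanishes near the poles. Only linearly independent $H$ contribute. A set contributing to $E_n$ has a quadratic member, so $E_n$ is supported in $|Y|\leq R$. By \eqref{eq:omega} and Lemmas \ref{lem:size} and \ref{lem:count}, both $\omega\wedge\Xi$ and $\omega\wedge E_n$ are integrable on $\Lambda\backslash\{|Y|\leq3R\}$, even with norms taken termwise.

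On $|Y|=3R$ we have $\Xi=\eta_{(0)}$. Indeed, no vector is active if $\hat Y\in D$, and otherwise all vertices lie on the boundary of $\cM$. In particular, $\omega\wedge\Xi$ has compact support there modulo $\Lambda$. As the metric is complete, we may apply Stokes' theorem to \eqref{eq:descent}, using exhausting cutoff functions with bounded gradient as in \cite{Ga}.

The complex orientation of $\cH$ is $\sigma_n\,dY\wedge dX$. For $\hat Y\in D$ and $|Y|=3R$, the integral of $\omega$ over $X\in\Lambda\backslash K_\R$ is $c_\cC(T)$. So the boundary integral equals $\sigma_nc_\cC(T)\int_{|Y|=3R}\eta_{(0)}$. To evaluate the last integral, deform $\theta$ linearly to $1$. By \eqref{eq:Poisson} and \eqref{eq:cone}, the form decays exponentially in $u$, uniformly during the deformation. The integral is therefore unchanged, and it equals $1$ by Lemma \ref{lem:flux}.
\end{proof}

\section{Corners and the proof of Theorem \ref{thm:main}}\label{sec:corners}

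For a corner $\fc=(M;v)$ of type $r$, let $J$ be the span of the $v_i$. Then $M\oplus J$ is negative semidefinite of the maximal dimension $n$, and its isotropic vectors are those of $J$. Since $\one\notin J$, maximality shows that $M\oplus J$ is not orthogonal to $\one$. So every basis of $M\oplus J$ has a quadratic member. Lemma \ref{lem:sep} (1) and maximality also yield the following fact.
\begin{equation}\label{eq:max}
\parbox{0.85\textwidth}{If $M\oplus J$ has a basis in $\cP\cup\cS$ whose members satisfy $\delta_h(Z)\leq10\varepsilon$, then it contains every $h\in\cP\cup\cS$ with $\delta_h(Z)\leq10\varepsilon$.}
\end{equation}

\subsection{Local expansions}\label{sec:local}
We work in the coordinates $(z,\tau)$ and transport the functions $\delta_h$ to them by $g$. Then $\delta_{\lambda_i}=|z_i|/|Y|$, and $\delta_{v_1}$ is a constant multiple of $1/|Y|$. The terms of \eqref{eq:main} do not depend on the affine normalization of the $\tau_j$. For $r=2$ we may thus assume that $g^{-1}(J\cap L)$ is a multiple of $\Z\tau_1+\Z\one$. The vector corresponding to $\alpha\tau_1+\beta$ then has $\delta=|\alpha\tau_1+\beta|\,\delta_{v_1}$.

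Suppose that \eqref{eq:max} applies at a point with $z=0$. Any $\lambda\in\cP$ vanishing there lies in $M\oplus J$. It even lies in $M$, because non-zero elements of $J$ have no zeros. Hence $P(z)\,F|g$ is holomorphic near this point, where the homogeneous polynomial $P$ is a fixed power of $\prod_{\lambda\in\cP\cap M}g^{-1}\lambda$. This applies if $r=0$. For $r>0$ it applies once $\im(\tau_r)$ is large, with $\tau_1$ in any given compact subset of the upper half-plane if $r=2$.

Expand $1/P$ in the region where all ratios $|z_i/z_{i+1}|$ are small. This gives
$$
F|g=\sum_\ell f_\ell(\tau)z^\ell,\qquad\sum_i\ell_i\geq-\deg P .
$$
Each $f_\ell$ is a finite combination of Taylor coefficients of $P\cdot F|g$ along $z=0$, and only finitely many $\ell<0$ occur.

Now let $r>0$. The function $F|g$ is a quotient of holomorphic modular forms. These have a period $N_j$ in $\tau_j$, and they are bounded for small $z$ when the $\im(\tau_j)$ are bounded from below. Hence $f_\ell$ is meromorphic on the unit polydisc in the variables $e(\tau_j/N_j)$. For $r=1$, it has a Fourier expansion with finitely many negative exponents. For $r=2$, we expand first in $\tau_2$. There are finitely many negative exponents, and each coefficient is holomorphic on the upper half-plane and meromorphic at $i\infty$. We then expand these coefficients in $\tau_1$. This defines \eqref{eq:local} and shows that it has finitely many terms with $\ell,m<0$.

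\begin{lemma}\label{lem:Psi}
Fix a corner of type $r>0$. If the $\im(\tau_j)$ are bounded from below and $z$ is sufficiently small, then $\Psi_{\fc,B}\ll|\tau_1\cdots\tau_r|^{-k-n}$ for every basis $B$ of $M$ in $\cP$.
\end{lemma}

\begin{proof}
We claim that $|j(g,Z)|\gg|\tau_1\cdots\tau_r|$. The polynomial $j(g,\cdot)=g^{-1}\one$ is isotropic and non-constant. For $r=1$, it has positive degree in $\tau_1$ with constant leading coefficient, since a positive vector of $K_\R$ is not orthogonal to a non-zero isotropic one. As it has no zeros in $\cH$, the claim follows. For $r=2$, it is quadratic because $v_1$ is. It is therefore a constant multiple of
$$
(\tau_1-x_1)\left(\tau_2-x_2-\frac{Q(z)}{\tau_1-x_1}\right),
$$
where $x_1,x_2\in\R$ and $Q$ is a polynomial with $Q(0)\geq0$. The fraction is bounded and its imaginary part is at most $O(|z|)$. This proves the claim.

For $h$ in $(B,v)$, the polynomial $g^{-1}h$ is a combination of $\one$, the $z_i$, and, if $r=2$, of $\tau_1$. So $h(gZ)=(g^{-1}h)(Z)/j(g,Z)$ is bounded. By Lemma \ref{lem:W} and $\xi-T\in C$, the product $e(-(T,gZ))\cW_{(B,v)}(gZ)$ is bounded as well.
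\end{proof}

\subsection{Splitting the integral into corners}
Define $\chi_B^M$ like $\chi_B$, but with the product restricted to $\cP\cap M$. For $r=0,1,2$, respectively, put
$$
\kappa_\fc:=1,\qquad\kappa_\fc:=d\chi_{v_1},\qquad\kappa_\fc:=d\chi_{v_1}\wedge d\psi\quad\text{with}\quad\psi:=\prod_{w\in\cS\cap J,\ w\neq v_1}\chi_w .
$$

\begin{proposition}\label{prop:split}
We have $c_\cC(T)=-\sum_\fc\mathcal R_\fc$, an absolutely convergent sum over the corners modulo $\Lambda$, where
$$
\mathcal R_\fc:=\sigma_n\int_\cH\sum_B\cW_{(B,v)}\,\omega\wedge\chi_B^M\wedge\kappa_\fc
$$
and $B$ runs over all bases of $M$ in $\cP$.
\end{proposition}

\begin{proof}
Suppose that $\cW_H\chi_H\neq0$ at some point. By Lemma \ref{lem:sep}, $H\cap\cP$ is a basis $B$ of a negative definite space $M$, and $H\cap\cS$ is a basis of a totally isotropic space $J$ orthogonal to $M$. Since $H$ has a quadratic member, $\one\notin J$. If $\dim J\leq1$, then this is a corner. If $\dim J=2$, then $\cS\cap J$ has exactly one linear element $v_2$. Three vectors of $J$ are dependent, so \eqref{eq:simplex} gives
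$$
\cW_{(B,w,w')}=\cW_{(B,w,v_2)}-\cW_{(B,w',v_2)}\qquad(w,w'\in\cS\cap J).
$$
Collecting the coefficient of $\cW_{(B,v_1,v_2)}$ in the sum over all pairs $\{w,w'\}$ produces $d\chi_{v_1}\wedge d\psi$.

Next we check that the remaining factors $\chi_h$ equal $1$ on the support of $\chi_B^M\wedge\kappa_\fc$. There $M\oplus J$ has a basis of active vectors, so $|Y|<R$. By \eqref{eq:max}, the active elements of $\cS$ lie in $J$, and hence satisfy $\delta_h\geq\varepsilon$. By \eqref{eq:max} and Lemma \ref{lem:sep} (2), the active elements of $\cP$ span a negative definite subspace of $M\oplus J$ containing $M$. So they lie in $M$. This shows that the support lies in $\Omega$ and that
$$
\sum_{|H|=n}\cW_H\chi_H=\sum_{\text{all }\fc}\sum_B\cW_{(B,v)}\,\chi_B^M\wedge\kappa_\fc .
$$
A translation fixing $\fc$ permutes the points $-b_h/a_h$ of the quadratic $h$ among $\cP\cap M$ and the $v_i$. This is a finite non-empty set, so $\Lambda$ acts freely on the corners. We may thus unfold the integral in Proposition \ref{prop:global}, once absolute convergence is known. For types $0$ and $1$ it is part of that proposition.

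For type $2$ we claim that, uniformly on the support,
\begin{equation}\label{eq:type2}
\cW_{(B,v_1,v_2)}(Z)\ll e^{-2\pi(\xi,Y)}\prod_{\lambda\in B}\frac1{1+|a_\lambda|}.
\end{equation}
The vector $v_2$ need not be active. However, there is an active $w\in J$ other than $v_1$, and $a_wv_1-a_{v_1}w$ is a non-zero integral multiple of $v_2$. So $v_2(Z)\ll1$ by \eqref{eq:norms}. Put $b:=b_{v_2}$. Since $v_2$ is orthogonal to $B$ and $v_1$, every point $y$ of the simplex satisfies $(y,b)=-iv_2(Z)\ll1$. Thus Lemma \ref{lem:exp} applies.

The edge vectors at the vertex $y_{v_1}$ are $b$, the $b_\lambda$ for linear $\lambda\in B$, and the $y_\lambda-y_{v_1}$ for quadratic $\lambda\in B$. They all lie in $b^\perp$. The last ones are $i$ times real vectors $x$, and $(\lambda,v_1)=0$ gives $(x,x)=(\lambda,\lambda)/a_\lambda^2$. The determinant of the edges with a further vector $y$ is $\pm(y,b)$ times the determinant of the $n-2$ edges other than $b$ in the definite space $b^\perp/\R b$. Consequently
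$$
\cW_{(B,v_1,v_2)}(Z)\ll e^{-2\pi(\xi,Y)}\big(1+(\xi,b)\big)\int_0^\infty e^{-\pi s(\xi,b)}ds\,\prod_{\lambda\in B}\frac1{1+|a_\lambda|},
$$
which is \eqref{eq:type2}. The number of vectors active at a point of $\Omega$ is bounded. So \eqref{eq:omega} and Lemma \ref{lem:count} with $q=n-2$ give absolute convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a corner. We evaluate $\mathcal R_\fc$ in three steps. In the first two we deform the cutoff functions and apply Stokes' theorem on $\cH\times[0,1]$. This is justified by Lemma \ref{lem:Psi}, because apart from the factor $\Psi_{\fc,B}$ the integrands are periodic in $\re(\tau)$ and compactly supported modulo the periods.

\smallskip\noindent\emph{Step 1: Reduction to admissible bases.}
Apply \eqref{eq:simplex} to $n-r+1$ elements of $\cP\cap M$ followed by $v$. The terms which omit some $v_i$ vanish by linear dependence. So the alternating sum of the remaining $\cW_{(B,v)}$ is zero, which says that $\sum_B\cW_{(B,v)}\omega\wedge\chi_B^M$ is closed. This remains true on $\cH\times[0,1]$ if the $\chi_\lambda$ depend on a parameter. We may therefore replace $\chi_\lambda$ by $\chi(\delta_\lambda/\rho_\lambda)$ for any radii $0<\rho_\lambda\leq\varepsilon'$. By the proof of Proposition \ref{prop:split}, no poles from outside $M$ meet the support during the deformation.

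Take the radii small and increasing rapidly with the order on $\cP\cap M$. Let $\lambda\notin B$, and let $\lambda_i$ be the largest element of $B$ in its expansion. Then $\delta_\lambda\asymp\rho_{\lambda_i}$ on the support of $d\chi_{\lambda_1}\wedge\dots\wedge d\chi_{\lambda_{n-r}}$. So $\chi_\lambda$ is $1$ there if $\lambda_i>\lambda$, and $0$ otherwise. Thus $\chi_B^M=d\chi_{\lambda_1}\wedge\dots\wedge d\chi_{\lambda_{n-r}}$ if $B$ is admissible, and $\chi_B^M=0$ if it is not.

\smallskip\noindent\emph{Step 2: Passage to a cycle.}
Fix an admissible $B$. If $r>0$, then $\varepsilon\leq\delta_{v_1}\leq2\varepsilon$ on the support of $\kappa_\fc$. If $r=2$, then in this range $\psi=1$ for $\im(\tau_1)\geq2$. Moreover $\psi=0$ for $\im(\tau_1)\leq\frac18$, since the lattice $\Z\tau_1+\Z$ then has a non-zero vector of length less than $\frac12$. In between, some $\tau_1+\beta$ with $\beta\in\Z$ has modulus at most $3$, so \eqref{eq:max} applies on $z=0$.

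By Section \ref{sec:local} and compactness modulo the periods, the only poles in this region with $z$ small are those from $M$. If the radii are small enough, we may therefore replace $|Y|$ by its value at $z=0$ in all cutoff functions. We may also replace $\psi$ by a function of $\im(\tau_1)$ which increases from $0$ to $1$ on $[\frac18,2]$.

The product of the $n$ differentials is now a form of top degree in the real parts of the coordinates
$$
\log z_1,\dots,\log z_{n-r},\ i\tau_1,\dots,i\tau_r ,
$$
and its total integral is $1$. To check the sign for $r=2$, note that $\chi_{v_1}$ increases with $\re(i\tau_2)$, while $\psi$ decreases with $\re(i\tau_1)$. The integral of the holomorphic form over the imaginary parts does not depend on the real parts, by Cauchy's theorem. Putting all imaginary parts first changes the complex orientation by $\sigma_n$. Since $g^*(\cW_{(B,v)}\omega)=(F|g)\Psi_{\fc,B}\,dZ$ and $\Psi_{\fc,B}$ is holomorphic at $z=0$, we obtain
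\begin{equation}\label{eq:cycle}
\mathcal R_\fc=\sum_{B\text{ admissible}}\ \sum_{\ell<0}\ \int_{\R^r+it}\oint f_\ell(\tau)\,z^\ell\,\Psi_{\fc,B}(Z)\,dZ .
\end{equation}
Here $t$ is chosen so that $\delta_{v_1}=\varepsilon$ on $z=0$, with $t_1=1$ if $r=2$.

\smallskip\noindent\emph{Step 3: Removal of the non-negative exponents.}
For $r=0$ there is nothing to do. Otherwise, by Lemma \ref{lem:Psi}, the integral of $z^\ell\Psi_{\fc,B}$ over $z$ is holomorphic for $\im(\tau_j)>0$, and it is $O(|\tau_1\cdots\tau_r|^{-k-n})$ when the $\im(\tau_j)$ are bounded from below. By \eqref{eq:max}, we meet no poles of $f_\ell$ as $t_r$ increases. The part of $f_\ell$ with $m_r\geq0$ stays bounded, so letting $t_r\to\infty$ shows that it contributes zero to \eqref{eq:cycle}. If $r=2$, then for each of the finitely many remaining $m_2$ we let $t_1\to\infty$, which removes the part with $m_1\geq0$. In the terms that are left we move the contour to $(\R+i)^r$. Together with Proposition \ref{prop:split}, this proves \eqref{eq:main} and its absolute convergence.

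\smallskip
Finally, the bases of negative definite spaces in $\cP$ have only finitely many Gram matrices. By the finiteness theorem of Borel and Harish-Chandra \cite{BHC}, the spaces $M$ thus form finitely many $\Gamma$-orbits. The stabilizer of $M$ acts on $M^\perp$ as an arithmetic group, and so has finitely many orbits of rational isotropic flags $\Q v_1\subset J$. Choose an ordering, an element $g$, and coordinates for one $(M,v_1,J)$ in each $\Gamma$-orbit. Write each other member of the orbit as its image under some $\gamma\in\Gamma$, and use the transported ordering and $\gamma g$ there. Since $F|\gamma g=F|g$, only finitely many expansions \eqref{eq:local} occur.
\end{proof}

\section{Examples and the proofs of Corollaries \ref{cor:Ram} and \ref{cor:ex}}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:Ram}]
Take $g=1$ at each corner. There is one admissible basis, and only $\ell=(-1,\dots,-1)$ occurs. Cauchy's formula evaluates the integral in \eqref{eq:main}.
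\end{proof}

\begin{remark}
With $B_{\gamma p}=\gamma B_p$ we have $\Res_{\gamma p}(F)=j(\gamma,p)^{-k-n}\Res_p(F)$. In one variable, this factor gives the powers of norms of ideals in the formulas of \cite{BK1}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(1) Take $K=\Q(\sqrt5)$ with $(Z,Z)=2Z_1Z_2$, and put $z:=Z_1-Z_2$ and $\tau:=\frac12(Z_1+Z_2)$. We orient $K_\R$ so that $dZ=dz\wedge d\tau/\sqrt5$. The form $\Theta$ vanishes to first order on the translates of the diagonal and nowhere else \cite{Gu} (see also \cite{Br}). Its normal derivative along the diagonal is a non-zero cusp form of weight $12$ for $\mathrm{SL}_2(\Z)$. We may thus normalize
\begin{equation}\label{eq:Theta}
\Theta=z\,\Delta(\tau)+O\big(z^2\big),
\end{equation}
where $\Delta$ is the discriminant function.

Since $\Delta$ has no zeros, distinct translates of the diagonal are disjoint, and there are no corners of type $0$. There are none of type $2$, because $V$ has no rational isotropic plane. The group acts transitively on the pairs consisting of a translate of the diagonal and one of its cusps, and the stabilizer of the diagonal with the cusp $\infty$ is $\Gamma_0$. The image of this pair under $\gamma$ is a corner precisely if $\gamma\infty\neq\infty$. By \eqref{eq:Theta}, the only term of $1/\Theta$ with $\ell,m<0$ is $z^{-1}e(-\tau)$. We insert this into \eqref{eq:main} and integrate over $z$.

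(2) Let $K$ be the space of symmetric $2\times2$ matrices with $(Z,Z)=2\det Z$, oriented so that $dZ=dz\wedge d\tau_1\wedge d\tau_2$. The form $\Phi_{10}$ vanishes only on the translates of $z=0$, and in the usual normalization (see \cite{CNR})
\begin{equation}\label{eq:Phi}
\Phi_{10}=(2\pi iz)^2\Delta(\tau_1)\Delta(\tau_2)+O\big(z^4\big).
\end{equation}
Again the translates are disjoint, so all corners have type $2$. The stabilizer of $z=0$ is generated by $\mathrm{SL}_2(\Z)\times\mathrm{SL}_2(\Z)$ and the exchange of $\tau_1$ and $\tau_2$. Hence $\mathrm{PSp}_4(\Z)$ is transitive on the triples $(M,\Q v_1,J)$, and the stabilizer of $(\Q z,\Q\one,\Q\one+\Q\tau_1)$ is $\Gamma_0$. The vector $\gamma\one$ is quadratic precisely if the lower left block of $\gamma$ is non-singular. By \eqref{eq:Phi}, the only term of $1/\Phi_{10}$ with $\ell,m<0$ is $(2\pi iz)^{-2}e(-\tau_1-\tau_2)$, and \eqref{eq:main} gives the claim.
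\end{proof}

\begin{thebibliography}{99}
\bibitem{BBY} B. Berndt, P. Bialek, and A. Yee, \emph{Formulas of Ramanujan for the power series coefficients of certain quotients of Eisenstein series}, Int. Math. Res. Not. \textbf{2002} (2002), 1077--1109.
\bibitem{Bi} P. Bialek, \emph{Ramanujan's formulas for the coefficients in the power series expansions of certain modular forms}, Ph.D. thesis, University of Illinois at Urbana--Champaign, 1995.
\bibitem{Bo} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.
\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.
\bibitem{BK1} K. Bringmann and B. Kane, \emph{Ramanujan and coefficients of meromorphic modular forms}, arXiv:1603.07079.
\bibitem{BK2} K. Bringmann and B. Kane, \emph{Ramanujan-like formulas for Fourier coefficients of all meromorphic cusp forms}, arXiv:1603.09250.
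\bibitem{Br} J. Bruinier, \emph{Hilbert modular forms and their applications}, in The 1-2-3 of modular forms, Springer, Berlin, 2008.
\bibitem{CNR} G. L. Cardoso, S. Nampuri, and M. Rossell\'o, \emph{Rademacher expansion of a Siegel modular form for $\mathcal N=4$ counting}, arXiv:2112.10023.
\bibitem{De} B. Depouilly, \emph{On the divisibility properties of the Fourier coefficients of meromorphic Hilbert modular forms}, arXiv:2411.00701.
\bibitem{DVV} R. Dijkgraaf, E. Verlinde, and H. Verlinde, \emph{Counting dyons in $N=4$ string theory}, Nuclear Phys. B \textbf{484} (1997), 543--561.
\bibitem{FR} F. Ferrari and V. Reys, \emph{Mixed Rademacher and BPS black holes}, J. High Energy Phys. (2017), no. 7, 094.
\bibitem{Ga} M. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. \textbf{60} (1954), 140--145.
\bibitem{Gu} K.-B. Gundlach, \emph{Die Bestimmung der Funktionen zur Hilbertschen Modulgruppe des Zahlk\"orpers $\Q(\sqrt5)$}, Math. Ann. \textbf{152} (1963), 226--256.
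\bibitem{HR} G. Hardy and S. Ramanujan, \emph{On the coefficients in the expansions of certain modular functions}, Proc. Royal Soc. A \textbf{95} (1918), 144--155.
\bibitem{Ki} P. Kiefer, \emph{Locally and polar harmonic Maass forms for orthogonal groups of signature $(2,n)$}, arXiv:2503.15123.
\bibitem{Pe} H. Petersson, \emph{Konstruktion der Modulformen und der zu gewissen Grenzkreisgruppen geh\"origen automorphen Formen von positiver reeller Dimension und die vollst\"andige Bestimmung ihrer Fourierkoeffizienten}, S.-B. Heidelberger Akad. Wiss. Math. Nat. Kl. (1950).
\bibitem{RZ} H. Rademacher and H. Zuckerman, \emph{On the Fourier coefficients of certain modular forms of positive dimension}, Ann. of Math. \textbf{39} (1938), 433--462.
\bibitem{Sz} A. Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Int. Math. Res. Not. \textbf{1998} (1998), 937--956.
\bibitem{We} A. Weil, \emph{L'int\'egrale de Cauchy et les fonctions de plusieurs variables}, Math. Ann. \textbf{111} (1935), 178--182.
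\end{thebibliography}

\end{document}
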